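\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\hpair}[2]{\langle {#1} \mid {#2} \rangle}
\newcommand{\Tb}{\bar{T}}
\newcommand{\Db}{\bar{D}}
\newcommand{\Rb}{{\bar{R}}}
\newcommand{\ckR}{\check{R}}
\newcommand{\crgl}{\C_R[GL(n)]}
\newcommand{\crsl}{\C_R[SL(n)]}
\newcommand{\cbgl}{\C_\Rb[GL(n-1)]}
\newcommand{\ubgl}{U_\Rb(\mathfrak{gl}(n-1))}

\begin{document}

\title{On the epimorphism theorem for Cremmer-Gervais quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Hodges' theorem that the Cremmer-Gervais quantum
groups $\crgl$ and $\crsl$ map onto $\ubgl$. The epimorphism is read off from
a single $n$-dimensional module, which is the sum of two overlapping
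submodules of dimension $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

We give a direct proof of the main theorem of Hodges \cite[Theorems
5.3--5.5]{H1}. Let $R$ be the two parameter version of the $R$-matrix of
Cremmer and Gervais \cite{CG} for $GL(n)$, and let $\Rb$ be the flipped matrix
for $GL(n-1)$. The theorem provides a braided Hopf algebra map $\psi$ from
$\cbgl$ into a subalgebra $U_0$ of the dual of $\crgl$, whose transpose $\phi$
maps $\crgl$ onto the FRT dual $\ubgl$. In the one parameter case the same
holds for $\crsl$.

The proof in \cite{H1}, which is the only earlier one known to us, begins with
$\psi$. The Drinfeld double is used to put a braiding on $U_0$. Identities
among the entries of $R$ then produce a matrix in $U_0$, the universal property
of the FRT bialgebra is applied to it, and two quantum determinants are
expanded in order to pass to the localization. Finally the image of $\phi$ is
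found by comparing FRT duals along a braided subalgebra and a braided quotient.
As recorded in \cite{H1}, the relations among the functionals $l^\pm$ for $n=3$
go back to Balog, Dabrowski and Feh\'er.

We begin instead with $\phi$, and none of these steps is needed to construct
it. The algebra $\ubgl$ is generated, as a Hopf algebra, by the matrix
coefficients of two modules of dimension $n-1$. Let $V$ and $W$ be the spaces
of polynomials in $z$ of degree less than $n$ and less than $n-1$. The two
modules turn out to be the two terms of the sum
$$V=W+zW.$$
So $V$ is a module with the same coefficients, and the Yang-Baxter equation
says that they satisfy the relations of $\crgl$. This is the whole proof of the
epimorphism. The assertions about $\psi$ and $\crsl$ follow by transposing.

The only calculation involved is the identity $\Rb xR=x$ of Section 3, and the
identity itself is not new. Entry by entry it is \cite[Theorem 5.1(2)]{H1}. It
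is also the affine Hecke relation $TX_1T=X_2$ for the Demazure-Lusztig operator
\cite{Lu}. Realizations of the Cremmer-Gervais matrices by means of polynomials
can be found in \cite{H3,J,OP}, and Johnson \cite{J} relates them to the double
affine Hecke algebra. Our contribution is the use of this identity to glue the
two modules.

The proof is complete at the end of Section 4. The statement of the theorem
presupposes that $\crgl$ and $\crsl$ are braided Hopf algebras. In the final
section we check this as well, so that no result of \cite{H1} is assumed.

\section{Braided Hopf algebras and their modules}

In this section we fix notation, following the conventions of \cite{H1,LT}. The
base field is $\C$.

\begin{defn}
A bialgebra $A$ is {\em braided} by a bilinear form $\hpair{\;}{\;}$ if
\begin{enumerate}
\item $\sum\hpair{a_{(1)}}{b_{(1)}}b_{(2)}a_{(2)}
      =\sum\hpair{a_{(2)}}{b_{(2)}}a_{(1)}b_{(1)}$;
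\item the form is convolution invertible;
\item $\hpair{a}{bc}=\sum\hpair{a_{(1)}}{b}\hpair{a_{(2)}}{c}$;
\item $\hpair{ab}{c}=\sum\hpair{b}{c_{(1)}}\hpair{a}{c_{(2)}}$.
\end{enumerate}
\end{defn}

If $A$ is a braided Hopf algebra, its antipode is bijective and the formulas
$$l^+(a)(b)=\hpair{a}{b},\qquad l^-(a)(b)=\hpair{b}{S(a)}$$
define Hopf algebra maps $l^\pm$ from $A^{op}$ to the restricted dual $A^\circ$
\cite{Do,LT}. The two images generate a Hopf subalgebra $U(A)$, the {\em FRT
dual}, and they intersect in a Hopf subalgebra $U_0(A)$. For $u=l^+(a)$ and
$v=l^-(b)$ in $U_0(A)$, put
\begin{equation}\label{form}
(u\mid v)=\hpair{a}{S(b)}=v(a)=u(S(b)).
\end{equation}
The last two expressions show that this depends only on $u$ and $v$. The next
fact is \cite[Proposition 2.1]{H1}. We need it only for the assertion that
$\psi$ is braided.

\begin{prop}\label{uzero}
The form \eqref{form} is a braiding on $U_0(A)$.
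\end{prop}

\begin{proof}
We use $(u\mid v)=v(a)$ throughout. Conditions (3) and (4) are the definitions
of the product and coproduct of $A^\circ$, and (3) shows that $(u\mid S(v))$ is
an inverse form. Applying $v$ to condition (1) for the elements $a,c\in A$
gives
$$\sum (u_{(2)}\mid v_{(2)})\,(u_{(1)}v_{(1)})(c)
 =\sum (u_{(1)}\mid v_{(1)})\,(v_{(2)}u_{(2)})(c),$$
which is condition (1) for $u$ and $v$.
\end{proof}

Let $V$ have basis $e_1,\dots,e_n$ and let
$R(e_i\otimes e_j)=\sum R_{ij}^{kl}\,e_k\otimes e_l$ be an invertible solution
of the Yang-Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. Write $P$
for the flip and put $\Rb=PRP$. In all matrices, lower indices label the rows.
The FRT bialgebra $A(R)$ is generated by the entries of a matrix $T=(T_i^k)$,
with relations, coproduct and braiding \cite{LT}
$$RT_1T_2=T_2T_1R,\qquad \Delta T_i^k=\sum T_i^j\otimes T_j^k,\qquad
  \hpair{T_i^k}{T_j^l}=R_{ji}^{lk}.$$
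Suppose that $D\in A(R)$ is group-like and that, with this structure,
$A=A(R)[D^{-1}]$ is a braided Hopf algebra. A group-like element of a Hopf
algebra is invertible, and a bialgebra map between Hopf algebras preserves the
antipode. Hence {\em any bialgebra map from $A(R)$ to a Hopf algebra $H$
extends uniquely to a Hopf algebra map $A\to H$.}

Let $M$ be a finite dimensional space. An operator $K$ on $M\otimes V$ makes
$M$ a right module $(M,K)$ over the free algebra on the $T_j^l$, by the rule
$$K(m\otimes e_j)=\sum mT_j^l\otimes e_l .$$
A linear map $f$ is a homomorphism $(M,K)\to(M',K')$ precisely when
$K'(f\otimes1)=(f\otimes1)K$. If the relations of $A(R)$ hold on $M$ and $D$
acts invertibly, then $M$ is an $A$-module. Homomorphisms between such modules
are $A$-linear. The {\em coefficient matrix} $t=(t_i^k)$ of an $A$-module in a
basis $\{m_i\}$ is given by $m_ia=\sum t_i^k(a)m_k$. Its entries lie in
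$A^\circ$ and satisfy
$$\Delta t_i^k=\sum t_i^j\otimes t_j^k,\qquad \epsilon(t_i^k)=\delta_{ik},
  \qquad t_i^k(T_j^l)=K_{ij}^{kl}.$$
Conversely, any matrix over $A^\circ$ with the first two properties defines an
$A$-module. Since $l^+(T_i^k)(T_j^l)=\Rb_{ij}^{kl}$ and
$l^-(T_i^k)(T_j^l)=(R^{-1})_{ij}^{kl}$, we see that
\begin{equation}\label{lmod}
l^+(T),\ l^-(T)\ \text{ are the coefficient matrices of }\
(V,\Rb),\ (V,R^{-1}).
\end{equation}

\section{Cremmer-Gervais $R$-matrices and symmetric polynomials}

Fix $q,p\in\C^\times$ and identify $\C[z]\otimes\C[z]$ with $\C[x,y]$, where
$x=z\otimes1$ and $y=1\otimes z$. Every $h\in\C[x,y]$ is uniquely of the form
$f+yg$ with $f$ and $g$ symmetric; in fact $g=(h-Ph)/(y-x)$. Define invertible
operators on $\C[x,y]$ by
$$R_0(f+yg)=qf+q^{-1}yg,\qquad (Qh)(x,y)=h(p^{-1}x,py),\qquad
  R=p^{-1}QR_0Q .$$
To recognize $R$, put $e_i=z^{i-1}$ and apply the formula
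$R_0h=qh+(q-q^{-1})\,y\,(h-Ph)/(x-y)$ to a monomial. One finds that
\begin{equation}\label{entries}
R_{ij}^{kl}=\delta_{i+j,k+l}\;p^{2(l-i)-1}\cdot
\begin{cases}
q & \text{if } k=i\geq j,\\
q^{-1} & \text{if } k=i<j,\\
q-q^{-1} & \text{if } j\leq k<i,\\
q^{-1}-q & \text{if } i<k<j,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Let $V_n$ be the span of $e_1,\dots,e_n$. By \eqref{entries}, $R$ preserves
$V_n\otimes V_n$, and its restriction is the matrix $R_n(q,p)$ of
\cite[(4.2)]{H1}. The operators $R^{-1}$ and $\Rb^{\pm1}$ therefore preserve
this space too. We use the same letter for an operator and its restrictions.

\begin{prop}\label{key}
As operators on $\C[x,y]$, we have $\Rb xR=x$.
\end{prop}

\begin{proof}
For symmetric $f$ and $g$ we have $\Rb_0(f+xg)=qf+q^{-1}xg$. Since $xyg$ is
symmetric,
$$\Rb_0\,xR_0(f+yg)=\Rb_0(q^{-1}xyg+qxf)=x(f+yg).$$
Now $\Rb=p^{-1}Q^{-1}\Rb_0Q^{-1}$ and $Q^{-1}xQ=px$, so
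$\Rb xR=p^{-1}Q^{-1}(\Rb_0\,xR_0)Q=x$.
\end{proof}

\begin{defn}
Consider $R$ on $V_n\otimes V_n$ and let $D\in A(R)$ be the quantum
determinant. Put $\crgl=A(R)[D^{-1}]$ and, when $q=p^n$, put
$\crsl=\crgl/(D-1)$. Since $A(\Rb)=A(R)^{op}$, we may also put
$\C_\Rb[GL(n)]=A(\Rb)[D^{-1}]$. The FRT dual of the latter is written
$U_\Rb(\mathfrak{gl}(n))$.
\end{defn}

Each of these three quantum groups is a Hopf algebra, with the braiding
inherited from its FRT bialgebra (see Section 5). Beyond this, all that we use
about $D$ is that it is group-like.

\section{The main theorem}

Let $n\geq2$. Put $V=V_n$ and $W=V_{n-1}$, so that $V=W+zW$. Let $A=\crgl$ and
$B=\cbgl$, and denote the generators and the determinant of $B$ by $\Tb_i^k$
and $\Db$. Applied to $B$, statement \eqref{lmod} says that $l^+(\Tb)$ and
$l^-(\Tb)$ are the coefficient matrices of $(W,R)$ and $(W,\Rb^{-1})$.

\begin{thm}\label{onto}
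There is a surjective Hopf algebra map $\phi:\crgl\to\ubgl$ such that
$\phi(T_1^n)=\phi(T_n^1)=0$ and
$$\phi(T_i^k)=l^-(\Tb_i^k),\qquad \phi(T_{i+1}^{k+1})=l^+(\Tb_i^k)
  \qquad(1\leq i,k\leq n-1).$$
\end{thm}

\begin{proof}
By Proposition \ref{key}, $\Rb^{-1}x=xR$. So $\Rb^{-1}$ preserves $zW\otimes W$
as well as $W\otimes W$, and hence it preserves their sum $V\otimes W$. This
gives a module $(V,\Rb^{-1})$ over the free algebra on the $\Tb_i^k$, with two
embeddings
$$(W,\Rb^{-1})\xrightarrow{\ 1\ }(V,\Rb^{-1})\xleftarrow{\ z\ }(W,R).$$
The outer terms are $B$-modules and their images span $V$. So the relations of
$A(\Rb)$ hold on $V$, and $\Db$ acts surjectively, hence invertibly. Thus $V$
is a $B$-module. The two embeddings show that its coefficient matrix is
\begin{equation}\label{glue}
t=\begin{pmatrix} l^-(\Tb)&0\\ {*}&{*}\end{pmatrix}
 =\begin{pmatrix} {*}&{*}\\ 0&l^+(\Tb)\end{pmatrix}.
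\end{equation}
Every row is displayed in one of these two forms, so all entries of $t$ lie in
$U(B)$.

We claim that $Rt_1t_2=t_2t_1R$. Both $t_1t_2$ and $t_2t_1$ are algebra maps
from $B$ to the $n^2\times n^2$ matrices, so it is enough to evaluate on the
$\Tb_i^k$. The claim then becomes
$$R_{12}\Rb_{13}^{-1}\Rb_{23}^{-1}=\Rb_{23}^{-1}\Rb_{13}^{-1}R_{12}
  \quad\text{on } V\otimes V\otimes W.$$
(Passing from matrices to operators reverses products, which only exchanges the
two sides.) This is the Yang-Baxter equation
$R_{31}R_{32}R_{12}=R_{12}R_{32}R_{31}$.

Hence $T\mapsto t$ is a bialgebra map $A(R)\to U(B)$, and it extends to a Hopf
algebra map $\phi:A\to U(B)$. By \eqref{glue} the image contains all the
$l^\pm(\Tb_i^k)$. Being a Hopf subalgebra, it also contains the inverses of the
group-like elements $l^\pm(\Db)$. So it is all of $U(B)$.
\end{proof}

Let $\psi:B\to A^\circ$ be the Hopf algebra map transpose to $\phi$, so that
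$\psi(b)(a)=\phi(a)(b)$.

\begin{thm}\label{into}
The map $\psi$ is a morphism of braided Hopf algebras from $\cbgl$ to
$U_0(\crgl)$, and
$$\psi(\Tb_i^k)=l^-(T_i^k)=l^+(T_{i+1}^{k+1})\qquad(1\leq i,k\leq n-1).$$
\end{thm}

\begin{proof}
Since $\psi(\Tb_i^k)(T_j^l)=t_j^l(\Tb_i^k)$, the matrix $\psi(\Tb)$ is the
coefficient matrix of the $A$-module $(W,P\Rb^{-1}P)=(W,R^{-1})$. By
Proposition \ref{key}, $\Rb x=xR^{-1}$, so there are embeddings of $A$-modules
$$(V,R^{-1})\xleftarrow{\ 1\ }(W,R^{-1})\xrightarrow{\ z\ }(V,\Rb).$$
In view of \eqref{lmod}, these give the two formulas. It follows that $\psi$
maps $A(\Rb)$, and therefore $B$, into the Hopf algebra $U_0(A)$.

Define $\theta:B\to B^*$ by $\theta(b)(c)=(\psi(b)\mid\psi(c))$. By Proposition
\ref{uzero}, $\theta$ is an algebra anti-homomorphism, as is $l^+$. By
\eqref{form} and Theorem \ref{onto},
$$\theta(\Tb_i^k)(c)=\psi(c)(T_{i+1}^{k+1})=\phi(T_{i+1}^{k+1})(c)
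  =l^+(\Tb_i^k)(c).$$
Hence $\theta=l^+$, which means that $\psi$ preserves the braidings.
\end{proof}

\begin{thm}
If $q=p^n$, then $\psi$ is a morphism of braided Hopf algebras from $\cbgl$ to
$U_0(\crsl)$, and its transpose is a surjective Hopf algebra map
$\crsl\to\ubgl$.
\end{thm}

\begin{proof}
Let $\pi:A\to A'=\crsl$ be the quotient map, and regard functionals on $A'$ as
functionals on $A$ which vanish on $\Ker\pi$. As $\pi$ preserves the braidings,
$l^\pm(\pi(a))=l^\pm(a)$. Thus $U_0(A')=U_0(A)$, with the same form
\eqref{form}, and Theorem \ref{into} gives the first assertion. In particular
$\phi(a)(b)=\psi(b)(a)=0$ for $a\in\Ker\pi$, so the surjection $\phi$ factors
through $A'$.
\end{proof}

\section{The determinant and the antipode}

It remains to justify the definitions at the end of Section 3. The statements
below are those of \cite[Section 4]{H1}. We quote three results from elsewhere.
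\begin{enumerate}
\item[(a)] The operator $c=R_0P$ satisfies
$c_{12}c_{23}c_{12}=c_{23}c_{12}c_{23}$. This is the braid relation for
Demazure-Lusztig operators \cite{Lu}; direct proofs in the present
normalization are in \cite{H2,H3}.
\item[(b)] The coproduct and braiding of a braided bialgebra extend to its
localization at a group-like element \cite[3.1]{Ha}.
\item[(c)] The multi-parameter twist of the commutative bialgebra $\C[M(n)]$
becomes a Hopf algebra when its determinant is inverted \cite{AST}. This is
used only when $q^2=1$.
\end{enumerate}

For symmetric $f$ and $g$ we have $c(f+xg)=qf+q^{-1}yg$. So $\Ker(c-q)$ is the
space of symmetric polynomials, and it contains the image of $c+q^{-1}$. Hence
$\ckR=pRP=QcQ^{-1}$ satisfies $(\ckR-q)(\ckR+q^{-1})=0$, or equivalently
\begin{equation}\label{hecke}
pR-p^{-1}\Rb^{-1}=(q-q^{-1})P.
\end{equation}
Since $c$ preserves degrees, $c_{12}$ commutes with $Q_{13}Q_{23}$ and $c_{23}$
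commutes with $Q_{12}Q_{13}$. Conjugating (a) by $Q_{12}Q_{13}Q_{23}$ therefore
gives the braid relation for $\ckR$, which is the Yang-Baxter equation for $R$.
This is the usual twisting argument \cite{Re}.

The space $V=V_n$ is an $A(R)$-comodule by $\rho(e_i)=\sum T_i^k\otimes e_k$,
and $\ckR$ is a comodule map. So the quotient $\Lambda$ of the tensor algebra
of $V$ by the ideal generated by $\Ker(\ckR-q)$ is a comodule algebra. (Unless
$q^2=-1$, this kernel is the image of $\ckR+q^{-1}$, which is the description
used in \cite{H1}.) The relations of $\Lambda$ are $e_i^2=0$ and
$e_je_i=-p^{2(j-i)}e_ie_j$, so the strictly increasing monomials form a basis.
The quantum determinant is the group-like element $D$ defined by
$\rho(\omega)=D\otimes\omega$, where $\omega=e_1\cdots e_n$.

\begin{prop}\label{det}
Put $\lambda=q^{-1}p^n$. Then $\hpair{T_i^k}{D}=\lambda^{2i-n-2}\delta_{ik}$
and $\hpair{D}{T_i^k}=\lambda^{n-2i}\delta_{ik}$.
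\end{prop}

\begin{proof}
List $1,\dots,n$ as $j_1,\dots,j_n$ in order of non-decreasing distance from
$i$. Applying $\rho$ to $e_{j_1}\cdots e_{j_n}$ expresses $D$ as a combination
of monomials $T_{j_1}^{l_1}\cdots T_{j_n}^{l_n}$ with distinct upper indices,
in which $T_{j_1}^{j_1}\cdots T_{j_n}^{j_n}$ has coefficient $1$. By
\eqref{entries}, $\hpair{T_i^m}{T_j^l}$ vanishes unless $(m,l)=(i,j)$ or $l$ is
strictly closer to $i$ than $j$ is. Now expand $\hpair{T_i^k}{D}$ by condition
(3) and read each term from left to right. By induction the second alternative
never occurs, because every index closer to $i$ has already been used. So
$\hpair{T_i^k}{D}=\delta_{ik}\prod_jR_{ji}^{ji}$. The reversed list and
condition (4) give $\hpair{D}{T_i^k}=\delta_{ik}\prod_jR_{ij}^{ij}$ in the same
way. The values of the products are read from \eqref{entries}.
\end{proof}

\begin{thm}
The algebras $\crgl$ and $\C_\Rb[GL(n)]$ are braided Hopf algebras. If $q=p^n$,
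this structure passes to the quotient $\crsl$.
\end{thm}

\begin{proof}
By (b), $A=A(R)[D^{-1}]$ is a braided bialgebra. If $q^2=1$, then
$R=qp^{-1}Q^2$ is diagonal and $A$ has an antipode by (c). Suppose that
$q^2\neq1$. As in \cite{Gu}, we use cofactors. Choose a basis $\{f^j\}$ of
$\Lambda^{n-1}$ with $e_if^j=\delta_{ij}\omega$, and define $N_l^j\in A$ by
$\rho(f^j)=\sum N_l^jD\otimes f^l$. Then $TN=1$ and
$\Delta N_l^j=\sum N_v^j\otimes N_l^v$. For any braiding $\beta$ on $A$,
condition (1) for the entries of $T$ and $N$ reads
$$N_2ZT_1=T_1ZN_2,\qquad\text{where } Z_{ij}^{kl}=\beta(T_i^k,N_j^l),$$
and by condition (3), $Z$ is the inverse of the matrix $\beta(T_i^k,T_j^l)$.
The given braiding yields $Z=\Rb^{-1}$. Its transposed convolution inverse is
again a braiding, and yields $Z=R$. By \eqref{hecke} the equation therefore
holds for $Z=P$, where it says that
$\delta_{ij}(NT)_l^k=(TN)_i^j\,\delta_{lk}$. Thus $N=T^{-1}$, and so
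$RN_2N_1=N_1N_2R$. It follows that $T\mapsto N$ defines an anti-homomorphism
$A(R)\to A$ which is convolution inverse to the natural map. It sends $D$ to
$D^{-1}$, and hence extends to an antipode of $A$.

The algebra $\C_\Rb[GL(n)]$ is $A^{op}$ with the transposed braiding, and its
antipode is $S^{-1}$. Finally let $q=p^n$. By Proposition \ref{det}, the
characters $\hpair{D}{\cdot}$ and $\hpair{\cdot}{D}$ both equal $\epsilon$. By
conditions (3) and (4), the braiding then vanishes whenever one argument lies
in the Hopf ideal $(D-1)$.
\end{proof}

\end{document}
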